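\documentclass[a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dist}{dist}
\def\R{{\mathbb R}}
\def\su{\subset}
\def\al{\alpha}
\def\de{\delta}
\def\ep{\varepsilon}
\def\hau{\mathcal{H}}
\def\F{\mathcal{F}}

\begin{document}

\title[A short proof of H\'era's bound]{A short proof of H\'era's bound for Furstenberg-type sets of affine subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hausdorff dimension, affine subspaces, Furstenberg sets}
\subjclass[2020]{28A78, 05B30}

\begin{abstract}
We give a short proof of the following theorem of H\'era. Let $0<\al\le k<n$, and suppose that $B\su\R^n$ meets each member of a nonempty family $E$ of affine $k$-planes in a set of Hausdorff dimension at least $\al$. Then
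$\dim B\ge \al+(\dim E-(k-\lceil\al\rceil)(n-k))/(\lceil\al\rceil+1)$.
The proof turns a cover of $B$ directly into a cover of $E$, by means of one integral over the space of all affine maps. It applies to arbitrary sets $B$ and $E$, and uses only Fubini's theorem and the elementary properties of Hausdorff dimension.
\end{abstract}

\maketitle

\section{Introduction and statements of the main results}

How small can a planar set be if, in each direction, some line meets it in a set of Hausdorff dimension at least $\al$? The problem goes back to Furstenberg \cite{Fu}. Wolff \cite{Wo} showed that the dimension is at least $\max\{2\al,\al+\frac12\}$, and Molter and Rela \cite{MR} extended these bounds to fractal sets of directions. For an $s$-dimensional family of lines the sharp bound is $\min\{\al+s,\frac{3\al+s}{2},\al+1\}$, by the work of Orponen and Shmerkin \cite{OS} and of Ren and Wang \cite{RW}.

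H\'era, Keleti and M\'ath\'e \cite{HKM} considered $s$-dimensional families of $k$-planes in $\R^n$, and obtained the bound $2\al-k+\min\{s,1\}$. H\'era \cite{He} then proved Theorem \ref{main} below, which generalizes Wolff's $\al+\frac12$. Her theorem is an ingredient in the work of Bright and Dhar \cite{BD}, and Fiedler \cite{Fi} proved an analogue for packing dimension using Kolmogorov complexity. For hyperplanes, Cs\"ornyei and Stull \cite{CS} and Nie \cite{Ni} have recently derived sharp bounds from the planar theorem.

In this paper we give a simpler proof of H\'era's theorem. The only earlier proof we know of that covers all the parameters is the one in \cite{He}. It first reduces to compact $E$ and $G_\de$ sets $B$, using a measurability lemma of Elekes and Vidny\'anszky. It then puts a Frostman measure on $E$, selects a single scale, and constructs $\lceil\al\rceil+1$ well placed pieces in each plane. Finally it builds a net in the space of planes through $\lceil\al\rceil+1$ given cubes, and counts tuples of cubes in two ways.

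We keep the idea of counting tuples, which is due to Wolff and H\'era. We also keep the idea of choosing each point away from the span of the previous ones, which is attributed to Terpai in \cite[Section 4]{He}. The simplification comes from two changes. First, we bound $\dim E$ from above, by covering $E$ at all scales at once. This removes the Frostman measure, the selection of a scale and all questions of measurability. Second, we integrate the number of tuples over \emph{all} planes, with respect to Lebesgue measure on their coefficients. This replaces the pieces, the net and the accompanying geometric lemmas by one application of Fubini's theorem. Covers of the kind we use are standard, see the strong covers of Katz and Tao \cite{KT}. The integral is a higher moment relative of the second moment arguments used over finite fields, for example in \cite{DDL}.

Section \ref{results} states the theorem, and Section \ref{unions} its consequence for unions of planes. In Section \ref{prep} we pass from planes to affine maps. Section \ref{count} contains the main argument, and Section \ref{volume} the volume computation that it uses.

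\subsection{Notation and definitions}

We write $\hau^t$ for Hausdorff measure, $\hau^t_\infty$ for Hausdorff content and $\dim$ for Hausdorff dimension. We use freely that $\dim$ is countably stable and is not increased by Lipschitz maps; see \cite{Ma}. The open ball with centre $x$ and radius $r$ is $U(x,r)$, and $|X|$ is the cardinality of a finite set $X$. The set $\limsup Z_j$ consists of the points lying in infinitely many $Z_j$. The constants in $\lesssim$ and $O(\cdot)$ never depend on the scale index $j$.

For integers $1\le k<n$, let $A(n,k)$ be the set of $k$-dimensional affine subspaces of $\R^n$, or \emph{$k$-planes}. Each is uniquely of the form $V+p$, with $V$ a linear subspace and $p\in V^\perp$. The distance between $V+p$ and $V'+p'$ is $\|\pi_V-\pi_{V'}\|+|p-p'|$, where $\pi_V$ is the orthogonal projection onto $V$. The natural metrics of \cite{He} are the metrics bi-Lipschitz equivalent to this one, so they all give the same dimension.

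\subsection{The main result and its sharpness}
\label{results}

\begin{theorem}[H\'era, {\cite[Theorem 1.4]{He}}]
\label{main}
Let $0<\al\le k$ and $m=\lceil\al\rceil$. If $B\su\R^n$ and $\emptyset\ne E\su A(n,k)$ are arbitrary sets with $\dim(B\cap P)\ge\al$ for all $P\in E$, then
\begin{equation}
\label{bound}
\dim B\ge\al+\frac{\dim E-(k-m)(n-k)}{m+1}.
\end{equation}
In particular, $\dim B\ge\al+\dim E/(k+1)$ when $k-1<\al\le k$.
\end{theorem}

Examples in \cite[Section 1.2]{He} show that \eqref{bound} can be attained when $\dim E=(k-m)(n-k)$, and also when $m=k$ and $\dim E$ is a multiple of $k+1$.

\begin{remark}
The proof is suggested by writing \eqref{bound} as a bound on the codimension of $E$:
$$(k+1)(n-k)-\dim E\ge(m+1)(\al+n-k-\dim B).$$
A random $k$-plane meets a given $\de$-ball with probability about $\de^{n-k}$. For $m+1$ balls in general position, these events are nearly independent. So, among $\de^{-t}$ balls, the plane meets about $\de^{(m+1)(n-k-t)}$ such tuples on average. A plane of $E$ should meet $\de^{-(m+1)\al}$ of them, and by Markov's inequality this has probability at most about $\de^{(m+1)(\al+n-k-t)}$.
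\end{remark}

\subsection{Results for unions of affine subspaces}
\label{unions}

The case $\al=k$ reads as follows.

\begin{cor}[H\'era, \cite{He}]
For every nonempty $E\su A(n,k)$, the union of the planes in $E$ has dimension at least $k+\dim E/(k+1)$.
\end{cor}

The sharp bound for such unions was conjectured in \cite{He}. It was proved by Zahl \cite{Za} for lines and by Gan \cite{Ga} for all $k$.

\section{The proof of Theorem \ref{main}, preparatory tools}
\label{prep}

We need two standard facts about covers. The second is a form of the Hausdorff--Cantelli lemma \cite[Lemma 3.10]{BeDo}.

\begin{lemma}
\label{cover}
Let $t\ge0$ and $c>0$.
\begin{enumerate}[(a)]
\item If $B\su\R^n$ and $\dim B<t$, then there are sets $X_j\su\R^n$ with $|X_j|\le2^{jt}$ $(j\ge1)$ such that each point of $B$ is within $2^{-j}$ of a point of $X_j$ for infinitely many $j$.
\item If, for all large $j$, a subset $Z_j$ of a fixed Euclidean space can be covered by $O(2^{cjt})$ balls of radius $O(2^{-cj})$, then $\dim\limsup Z_j\le t$.
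\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $\hau^t(B)=0$, for each $i\ge1$ we can cover $B$ by balls whose radii $r$ are powers of $2$ with $\sum r^t\le2^{-i}$. Let $X_j$ be the set of centres of the balls of radius $2^{-j}$ in all these covers. Then $\sum_j|X_j|2^{-jt}\le1$. A point of $B$ lies in a ball of each cover, and the radii of these balls tend to $0$.

(b) For $t'>t$ we have $\hau^{t'}_\infty(\limsup Z_j)\lesssim\sum_{j\ge J}2^{-cj(t'-t)}\to0$ as $J\to\infty$.
\end{proof}

Let $B$, $E$, $\al$ and $m$ be as in Theorem \ref{main}. Fix $0<\ep<\al-m+1$ and put
$$d=n-k,\quad a=\al-\ep,\quad t=\dim B+\ep,\quad \sigma=(k-m)d+(m+1)(t-a)+\ep md.$$
Then $\ep<1$ and $a>m-1$, and $\sigma>0$ because $\dim B\ge\al$. It is enough to show that $\dim E\le\sigma$, since \eqref{bound} then follows by letting $\ep\to0$.

Write the points of $\R^n$ as $(u,v)\in\R^k\times\R^d$. Let $\F$ be the space of affine maps $f(u)=b+Mu$ from $\R^k$ to $\R^d$. The entries of $b$ and $M$ identify $\F$ with $\R^{(k+1)d}$, and give it a Euclidean norm and a Lebesgue measure. Note that $f$ is $\|f\|$-Lipschitz and $|f(u)|\le(1+|u|)\|f\|$. For integers $R\ge1$, let
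\begin{align*}
Y_R(f)&=\{y\in\R^k: |y|\le R,\ (y,f(y))\in B\},\\
E_R&=\{f\in\F:\|f\|\le R,\ \dim Y_R(f)>a\}.
\end{align*}

\begin{proposition}
\label{prop}
For every $R$ we have $\dim E_R\le\sigma$.
\end{proposition}

This implies that $\dim E\le\sigma$. Indeed, every $k$-plane is a graph over one of the finitely many coordinate $k$-planes. By symmetry, we need only consider those $P\in E$ that are graphs of maps $f\in\F$. For such $P$, the set $B\cap P$ is a Lipschitz image of $\bigcup_RY_R(f)$, so $f\in E_R$ for large $R$. Finally, the map sending $f$ to its graph $V+p$ is Lipschitz on bounded sets, because with $T=\binom{I}{M}$ the quantities $\pi_V=T(T^{\top}T)^{-1}T^{\top}$ and $p=(I-\pi_V)(0,b)$ are smooth functions of $f$.

\section{The proof of Theorem \ref{main}, main argument}
\label{count}

We now prove Proposition \ref{prop}. Fix $R$, and take the sets $X_j$ given by Lemma \ref{cover}(a). At the $j$th scale we write
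$$\de=2^{-j},\qquad\eta=\de^{\ep}\ge\de.$$
A point $(u,v)$ is \emph{incident} to $g\in\F$ if $|g(u)-v|\le5R\de$. A tuple of points $(u_0,v_0),\dots,(u_m,v_m)$ is \emph{nondegenerate} if, for $1\le i\le m$, the distance from $u_i$ to the affine hull of $u_0,\dots,u_{i-1}$ is at least $\eta$.

Let $N_j(g)$ be the number of nondegenerate tuples in $X_j^{m+1}$ all of whose points are incident to $g$. Thus $N_j$ is a finite sum of indicator functions of closed sets. Put
$$Z_j=\{f\in\F:\|f\|\le R,\ \ N_j(g)\ge\de^{-a(m+1)}\text{ for all }g\in U(f,\de)\}.$$

\subsection{Lower bound on $N_j$}

\begin{lemma}
\label{lower}
Every $f\in E_R$ belongs to infinitely many $Z_j$.
\end{lemma}

\begin{proof}
Suppose not. For each large $j$, choose $g_j\in U(f,\de)$ with $N_j(g_j)<\de^{-a(m+1)}$, and let $I_j$ be the set of points of $X_j$ incident to $g_j$. Then there is an $(m-1)$-plane $V_j\su\R^k$ such that
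$$W_j=\{(u,v)\in I_j:\dist(u,V_j)\ge\eta\}$$
has fewer than $\de^{-a}$ elements. Otherwise, since any $m$ or fewer points of $\R^k$ lie in an $(m-1)$-plane, we could build a nondegenerate tuple in $I_j$ point by point, with at least $\de^{-a}$ choices at each of the $m+1$ steps. This would give $N_j(g_j)\ge\de^{-a(m+1)}$.

Let $y\in Y_R(f)$. For infinitely many $j$, some $(u,v)\in X_j$ is within $\de$ of $(y,f(y))$. Such a point belongs to $I_j$, because $|u|\le R+1$ and
\begin{align*}
|g_j(u)-v|&\le|g_j(u)-f(u)|+|f(u)-f(y)|+|f(y)-v|\\
&\le(R+2)\de+R\de+\de\le5R\de.
\end{align*}
Hence, for infinitely many $j$, either $|y-u|\le\de$ for some $(u,v)\in W_j$, or $\dist(y,V_j)\le2\eta$.

For a given $j$, the points $y$ of the first kind are covered by at most $\de^{-a}$ balls of radius $2\de$. Since $|y|\le R$, those of the second kind are covered by $O(\eta^{-(m-1)})$ balls of radius $\eta$. Lemma \ref{cover}(b), applied with $c=1$ and with $c=\ep$, gives $\dim Y_R(f)\le\max\{a,m-1\}=a$. This contradicts $f\in E_R$.
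\end{proof}

\subsection{Upper bound on the integral of $N_j$}

The following lemma is proved in Section \ref{volume}.

\begin{lemma}
\label{vol}
Given a nondegenerate tuple, the set of $g\in\F$ with $\|g\|\le R+1$ to which all its points are incident has Lebesgue measure $\lesssim_{n,R}\de^{(m+1)d}\eta^{-md}$.
\end{lemma}

Let $S$ be a maximal $2\de$-separated subset of $Z_j$. The balls $U(f,\de)$, $f\in S$, are disjoint, and $N_j\ge\de^{-a(m+1)}$ on each of them. Summing Lemma \ref{vol} over at most $|X_j|^{m+1}\le\de^{-t(m+1)}$ tuples, we get
$$|S|\,\de^{(k+1)d}\,\de^{-a(m+1)}\lesssim\int_{\|g\|\le R+1}N_j(g)\,dg\lesssim\de^{-t(m+1)}\,\de^{(m+1)d}\,\de^{-\ep md}.$$
This says that $|S|\lesssim\de^{-\sigma}$, so $Z_j$ is covered by $O(\de^{-\sigma})$ balls of radius $2\de$. By Lemma \ref{lower} and Lemma \ref{cover}(b),
$$\dim E_R\le\dim\limsup Z_j\le\sigma.$$
This proves Proposition \ref{prop}, and with it Theorem \ref{main}. \qed

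\begin{remark}
The same argument proves Fiedler's theorem \cite[Theorem 1]{Fi}, in which $\dim B$ and $\dim E$ in \eqref{bound} are replaced by packing dimensions and the hypothesis is unchanged. Take $t=\dim_{\mathrm P}B+\ep$. Write $B$ as an increasing union of bounded sets $B_R$ of upper box dimension less than $t$, and use $B_R$ instead of $B$ in the definition of $Y_R(f)$. We can now choose $X_j$ with $|X_j|\lesssim\de^{-t}$ so that each point of $B_R$ is within $\de$ of $X_j$ for \emph{every} $j$. The proof of Lemma \ref{lower} then works along any subsequence of scales, and shows that $E_R\su\bigcup_J\bigcap_{j\ge J}Z_j$. Each of these intersections has upper box dimension at most $\sigma$, so $\dim_{\mathrm P}E\le\sigma$.
\end{remark}

\section{The proof of Lemma \ref{vol}}
\label{volume}

Let $(u_0,v_0),\dots,(u_m,v_m)$ be the tuple. The Gram--Schmidt process gives an orthonormal basis $e_1,\dots,e_k$ of $\R^k$ such that
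$$u_i-u_0=c_{i1}e_1+\dots+c_{ii}e_i\quad\text{with}\quad c_{ii}\ge\eta\qquad(1\le i\le m).$$
For $g(u)=b+Mu$, use the coordinates $w_0=b+Mu_0$ and $w_i=Me_i$ $(1\le i\le k)$, each of which lies in $\R^d$. This change of variables is an orthogonal map followed by a shear, so it preserves Lebesgue measure. We have
$$g(u_i)=w_0+c_{i1}w_1+\dots+c_{ii}w_i\qquad(0\le i\le m).$$
The incidence of $(u_0,v_0)$ confines $w_0$ to a ball of radius $5R\de$. For $1\le i\le m$, once $w_0,\dots,w_{i-1}$ are fixed, the incidence of $(u_i,v_i)$ confines $w_i$ to a ball of radius $5R\de/\eta$. For $i>m$ we have $|w_i|\le\|g\|\le R+1$. By Fubini's theorem, the measure is $\lesssim_{n,R}\de^d(\de/\eta)^{md}$. \qed

\end{document}
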